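\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle\!\left\langle #1\right\rangle\!\right\rangle}

\begin{document}

\title{Exact transport rates and a sharp bound on the momentum isotropization of gluon matter with collisions of arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the exact rates at which $2\to N$ and $N\to2$ collisions begin to isotropize the pressure of a slightly deformed gas of massless gluons. The multiplicity $N$ and the Lorentz-invariant matrix elements are arbitrary, and the boost to the frame of the medium is treated analytically. The rates are controlled by $\sigma^T_{2N}=\int d\sigma_{2N}\,E_T^2/s$, where $E_T$ is the transverse energy of the final state. For Boltzmann statistics we prove that the isotropization time and the shear viscosity obey $\tau\ge80/(81n\bar\sigma)$ and $\eta\ge64T/(81\bar\sigma)$, where $\bar\sigma$ is an explicit thermal average of $\sigma^T_{22}+2\sum_{N\ge3}\sigma^T_{2N}$. The constants are optimal and do not depend on $N$. Thus the enhancement by $N/2$ found by Xu and Greiner does not apply to the pressure, and their transport rate can overestimate its isotropization by an arbitrarily large factor. Isotropic $2\leftrightarrow N$ processes even have a rate that decreases with $N\ge3$. If elastic scattering is scale invariant, collinear bremsstrahlung of any strength shortens $\tau$ by at most the factor $35/24$. We also obtain bounds for quantum statistics and for a Bjorken expansion far from equilibrium.
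\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The hydrodynamic description of ultrarelativistic heavy-ion collisions presupposes that interactions build up a longitudinal pressure against the expansion. In kinetic theory the ability of an elastic collision to do so is measured by the transport cross section $\sigma^{\rm tr}=\int d\sigma\sin^2\theta$ \cite{DG85}, where $\theta$ is the scattering angle in the center-of-mass (c.m.) frame. Gluons also radiate, and it is less clear how a collision with many outgoing particles should be weighted.

Xu and Greiner \cite{XG07} addressed this question with transport collision rates, defined through the relaxation of the particle average $Q=\langle p_z^2/E^2\rangle$. In their parton cascade, $gg\leftrightarrow ggg$ processes were five times more efficient than elastic ones. For a state of two monochromatic beams they showed that the rate of a $2\to N$ process is $N/2$ times the elastic rate at equal transport cross section. For other states the boost from the c.m.\ frame was left to numerical evaluation. They concluded that the total transport collision rate fixes both isotropization and pressure buildup, and later used it to obtain the shear viscosity \cite{XG08}.

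The size of the inelastic contribution has been debated since. Collinear splitting lowers the viscosity by about $10\%$ in the leading-order calculation of Arnold, Moore, and Yaffe \cite{AMY}. A Green-Kubo analysis of the cascade gives a reduction by a large factor \cite{W11}, and the full five-gluon matrix element gives an intermediate result \cite{C11}. These are numerical results for particular matrix elements. Analytic results are well developed for binary collisions \cite{dG,WAM,ML22,OL26}. For inelastic collisions the closest result known to us is that of El {\it et al.} \cite{El12},
\begin{equation}
\label{el}
\eta\approx\frac65\,\frac{T}{\sigma_{22}+\frac32\sigma_{23}}\,,
\end{equation}
which assumes isotropic, constant cross sections and Grad's approximation.

In this article we treat all multiplicities and all matrix elements. For a collision $p_1+p_2\to k_1+\dots+k_N$ we define
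\begin{equation}
\label{sigT}
E_T=\sum_{b=1}^N|{\bf k}_{\perp b}|\,,\qquad
\sigma^T_{2N}(s)=\int d\sigma_{2N}\,\frac{E_T^2}{s}\,,\qquad
\sigma_{\rm eff}=\sigma^T_{22}+2\sum_{N\ge3}\sigma^T_{2N}\,,
\end{equation}
where $s=(p_1+p_2)^2$ and ${\bf k}_\perp$ is transverse to the collision axis in the c.m.\ frame. For $N=2$ one has $\sigma^T_{22}=\sigma^{\rm tr}$. Our main result, Eq.~(\ref{main}), gives the shortest isotropization time and the smallest viscosity that are compatible with given cross sections $\sigma^T_{2N}(s)$. It holds for the linearized Boltzmann equation without any truncation.

Section \ref{setup} specifies the kinetic theory. In Sec.~\ref{single} we bound the stress transferred in one collision and apply the bound far from equilibrium. In Sec.~\ref{rates} we calculate the transport rates. Section \ref{results} contains the main result, its consequences for collinear and for isotropic radiation, and the comparison with Ref.~\cite{XG07}. We summarize in Sec.~\ref{summary}. Three longer derivations are given in the appendices.

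\section{Boltzmann equation and setup}
\label{setup}

We consider massless gluons with distribution $f$ and write $dn=f\,d^3p/(2\pi)^3$ and $\hat{\bf p}={\bf p}/E$. As in Ref.~\cite{XG07} we use Boltzmann statistics unless stated otherwise, so that $f_{\rm eq}=g\,e^{-E/T}$ with $g=16$. The numbers of collisions and of back reactions per unit time and volume are
\begin{equation}
d\Gamma_{2N}=\frac12\,dn_1\,dn_2\,v\,d\sigma_{2N}\,,\qquad
d\Gamma_{N2}=g^{2-N}\,\frac{f(k_1)\cdots f(k_N)}{f(p_1)f(p_2)}\,d\Gamma_{2N}\,,
\end{equation}
where $v=s/(2E_1E_2)$. Here $d\sigma_{2N}$ is any Lorentz-invariant measure on final states that conserve four-momentum. It may include exactly collinear gluons. It may also depend on parameters such as a screening mass or a mean free path, as the matrix elements of Ref.~\cite{XG07} do. To keep thermal integrals finite we assume $\sum_N\sigma_{2N}\le{\rm const}\times(s^{-1}+s^\alpha)$ for some $\alpha\ge0$.

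For a function $\phi$ of momentum let $\Delta\phi=\sum_b\phi(k_b)-\phi(p_1)-\phi(p_2)$. The collision term is defined by
\begin{equation}
\label{weak}
\frac{d}{dt}\int dn\,\phi\,\Big|_{\rm coll}=\sum_Nc_N\int(d\Gamma_{2N}-d\Gamma_{N2})\,\Delta\phi\,.
\end{equation}
We have $c_N=1$ for $N\ge3$, whereas $c_2=1/2$ because elastic scattering is its own back reaction.

In a static medium with $f=f_{\rm eq}(1+\chi)$, Eq.~(\ref{weak}) becomes $\partial_t\chi=-L\chi$ to first order. The operator $L\ge0$ is self-adjoint with respect to $(\phi,\chi)=\int dn_{\rm eq}\,\phi\chi$ and is defined by
\begin{equation}
\label{form}
(\phi,L\chi)=D[\phi,\chi]=\sum_Nc_N\int d\Gamma^{\rm eq}_{2N}\,\Delta\phi\,\Delta\chi\,.
\end{equation}
The anisotropic stress carried by one gluon is
\begin{equation}
X_{ij}=E\left(\hat p_i\hat p_j-\tfrac13\delta_{ij}\right),\qquad\sum_{ij}(X_{ij},X_{ij})=8nT^2\,.
\end{equation}
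A short period of free longitudinal expansion deforms the equilibrium state by $\chi\propto X_{zz}$, apart from a change of temperature. The difference of the transverse and longitudinal pressures, $P_T-P_L$, then decays in proportion to
\begin{equation}
G(t)=\frac{(X,e^{-Lt}X)}{(X,X)}\,.
\end{equation}
By rotational invariance any component of $X$ may be used here. We define the transport rate $R$ and the isotropization time $\tau$ by
\begin{equation}
\label{defs}
R=-\dot G(0)=\frac{D[X,X]}{(X,X)}\,,\qquad\tau=\int_0^\infty dt\,G(t)\,.
\end{equation}
The rate $R$ is that of Ref.~\cite{XG07} with each gluon weighted by its energy. The Green-Kubo relation reads $\eta=(X_{xy},X_{xy})\,\tau/T=\frac45nT\tau$.

By the spectral theorem $G$ is an average of decaying exponentials whose mean rate is $R$. Jensen's inequality therefore gives
\begin{equation}
\label{jensen}
G(t)\ge e^{-Rt}\,,\qquad\tau\ge1/R\,.
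\end{equation}
This step is standard. The second inequality is the variational bound \cite{dG,AMY} for a trial function linear in the energy, a form also used in Refs.~\cite{XG08,DMT}. Our task is to calculate and to bound $R$.

\section{Stress transfer and isotropization far from equilibrium}
\label{single}

We begin with a single collision in an arbitrary frame. Let $\varepsilon_b=+1$ for outgoing and $\varepsilon_b=-1$ for incoming gluons. Conservation of four-momentum means that $\sum_b\varepsilon_bE_b\,\ell(\hat{\bf p}_b)=0$ for every affine function $\ell$. In $\Delta X_{ij}$ we may thus replace $\hat p_i\hat p_j-\delta_{ij}/3$ by $(\hat{\bf p}-\hat{\bf p}_1)_i(\hat{\bf p}-\hat{\bf p}_2)_j$. The incoming gluons then drop out:
\begin{equation}
\label{chord}
\Delta X_{ij}=\sum_{b=1}^NE_b\,(\hat{\bf k}_b-\hat{\bf p}_1)_i\,(\hat{\bf k}_b-\hat{\bf p}_2)_j\,.
\end{equation}
From ${\bf k}_\perp^2=4(k\cdot p_1)(k\cdot p_2)/s$ we find
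\begin{equation}
E_b\,|\hat{\bf k}_b-\hat{\bf p}_1|\,|\hat{\bf k}_b-\hat{\bf p}_2|=\sqrt{2v}\,|{\bf k}_{\perp b}|\,.
\end{equation}
The left-hand side is the trace norm of the $b$th term of Eq.~(\ref{chord}). Hence the absolute values of the eigenvalues of $\Delta X$ sum to at most $\sqrt{2v}\,E_T$. Since $\Delta X$ is traceless, the positive and the negative eigenvalues each make up half of this sum. It follows that
\begin{equation}
\label{event}
(\Delta X_{zz})^2\le\frac v2\,E_T^2\,,\qquad\sum_{ij}(\Delta X_{ij})^2\le v\,E_T^2\,.
\end{equation}
The second relation is an equality for elastic scattering in the c.m.\ frame.

These inequalities are purely kinematic. In the rest of this section we need only detailed balance. The rates may contain Bose or Pauli factors, and the matrix elements may depend on the frame of the medium. For an arbitrary $f$ we introduce
\begin{align}
{\cal A}&=\sum_Nc_N\int(d\Gamma_{2N}+d\Gamma_{N2})\,v\,E_T^2\,,\\
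\Sigma&=\sum_Nc_N\int(d\Gamma_{2N}-d\Gamma_{N2})\,\ln\frac{d\Gamma_{2N}}{d\Gamma_{N2}}\,.
\end{align}
The quantity $\Sigma$ is the entropy production. Let $W$ be the collisional part of $dP_L/dt$, which is Eq.~(\ref{weak}) with $\phi=X_{zz}$. The Cauchy-Schwarz inequality, Eq.~(\ref{event}), and $(x-y)\ln(x/y)\ge2(x-y)^2/(x+y)$ give
\begin{equation}
\label{speed}
W^2\le\tfrac14\,\Sigma\,{\cal A}\,.
\end{equation}
This use of the entropy production is taken from the speed limits of stochastic thermodynamics \cite{SFS}.

In a Bjorken expansion \cite{Baym} the entropy density $S$ obeys $d(tS)/dt=t\Sigma$, and
\begin{equation}
\frac{dP_L}{dt}=-\frac1t\left(3P_L-\int dn\,E\hat p_z^4\right)+W\le-\frac{2P_L}{t}+W\,.
\end{equation}
We multiply by $t^2$, integrate, and apply the Cauchy-Schwarz inequality in time. Every solution of the nonlinear equation for which these quantities are finite then satisfies
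\begin{equation}
\label{bjorken}
t^2P_L(t)\le t_0^2P_L(t_0)+\frac12\left\{[tS(t)-t_0S(t_0)]\int_{t_0}^tdt'\,t'^3{\cal A}(t')\right\}^{1/2}.
\end{equation}

Near equilibrium with quantum statistics the scalar product has the weight $f(1\pm f)$ per state. At zero chemical potential this gives $\sum_{ij}(X_{ij},X_{ij})=2T^2S$ and $\eta=TS\tau/5$. Equation (\ref{event}) implies $\sum_{ij}D[X_{ij},X_{ij}]\le{\cal A}/2$, and Eq.~(\ref{jensen}) yields
\begin{equation}
\label{quantum}
\frac\eta S\ge\frac45\,\frac{ST^3}{\cal A}\,.
\end{equation}
Since ${\cal A}/S$ is a squared transverse momentum per unit time, Eq.~(\ref{quantum}) is a rigorous multiparticle counterpart of the estimate $\eta/S\sim T^3/\hat q$ of Ref.~\cite{MMW}. We do not claim that Eqs.~(\ref{bjorken}) and (\ref{quantum}) are optimal.

\section{Transport rate}
\label{rates}

We return to the assumptions of Sec.~\ref{setup}. Linearizing the two terms of Eq.~(\ref{weak}) separately gives $R=R_{22}+\sum_{N\ge3}(R_{2N}+R_{N2})$ with
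\begin{align}
R_{2N}&=-\frac1{8nT^2}\int d\Gamma^{\rm eq}_{2N}\,[X_{ij}(p_1)+X_{ij}(p_2)]\,\Delta X_{ij}\,,\label{r2n0}\\
R_{N2}&=\frac1{8nT^2}\int d\Gamma^{\rm eq}_{2N}\,\sum_cX_{ij}(k_c)\,\Delta X_{ij}\,,\label{rn20}
\end{align}
where $i$ and $j$ are summed over. The terms of zeroth order vanish by isotropy.

\subsection{Lorentz boost}
\label{boost}

Affine functions drop out of $\Delta$, so for any gluon $c$ of the collision
\begin{equation}
\label{pair}
X_{ij}(p_c)\,\Delta X_{ij}=\sum_b\varepsilon_bE_bE_c\,(1-\hat{\bf p}_b\cdot\hat{\bf p}_c)^2=\sum_b\varepsilon_b\,\frac{(p_b\cdot p_c)^2}{E_bE_c}\,.
\end{equation}
In the c.m.\ frame let gluon $b$ have energy $w_b\sqrt s$ and direction ${\bf e}_b$, and set $z_{bc}=(1-{\bf e}_b\cdot{\bf e}_c)/2$. With $P=p_1+p_2$ we have
\begin{equation}
p_b\cdot p_c=2s\,w_bw_c\,z_{bc}\,,\qquad E_b=w_b\,(P^0+{\bf P}\cdot{\bf e}_b)\,.
\end{equation}
The product $f_{\rm eq}(p_1)f_{\rm eq}(p_2)$ depends only on $P$. At fixed $P$, all orientations of the collision in its c.m.\ frame are therefore equally likely.

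We combine the two denominators in Eq.~(\ref{pair}) with a Feynman parameter $x$. The vector ${\bf e}=x{\bf e}_b+(1-x){\bf e}_c$ has ${\bf e}^2=1-4x(1-x)z_{bc}$, and the average of $(P^0+{\bf P}\cdot{\bf e})^{-2}$ over orientations is $[(P^0)^2-{\bf P}^2{\bf e}^2]^{-1}$. This gives
\begin{equation}
\label{feyn}
\overline{\frac{(p_b\cdot p_c)^2}{E_bE_c}}=4s\,w_bw_c\int_0^1dx\,\frac{z_{bc}^2}{1+az_{bc}}\,,\qquad a=4x(1-x)\,\frac{{\bf P}^2}{s}\,.
\end{equation}
We write
\begin{equation}
\frac{z^2}{1+az}=\frac z{1+a}-\kappa_a(z)\,,\qquad\kappa_a(z)=\frac{z(1-z)}{(1+a)(1+az)}\,.
\end{equation}
The term linear in $z$ cancels in the sum over $b$.

Next we carry out the thermal average. After integration over the collision axis, $dn_1dn_2\,v$ becomes $n^2s\,e^{-P^0/T}d^4P/(64\pi T^6)$. The variable $2x-1$ is uniform in $[-1,1]$ and can be identified with the cosine of the polar angle of ${\bf P}$. Then $sa$ is the squared transverse component of ${\bf P}$. In terms of the rapidity $Y$ of $P$ we have
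\begin{equation}
\label{d4P}
d^4P=\frac\pi2\,s\,ds\,da\,dY\,,\qquad P^0=m\cosh Y\,,\qquad m=\sqrt{s(1+a)}\,,
\end{equation}
and the integral over $Y$ gives the Bessel function $2K_0(m/T)$. All rates are thus of the form
\begin{equation}
\label{bracket}
\av{F}_N=\frac n{256\,T^8}\int_0^\infty ds\,s^3\int_0^\infty da\,K_0(m/T)\int d\sigma_{2N}\,F\,.
\end{equation}
We call a cross section energy independent if, as a distribution of energy fractions and angles, it does not depend on $s$. In that case $\int ds\,s^3K_0=4608\,T^8(1+a)^{-4}$ leads to
\begin{equation}
\label{const}
\av{F}_N=18\,n\int_0^\infty\frac{da}{(1+a)^4}\int d\sigma_{2N}\,F\,.
\end{equation}

It is convenient to describe a collision by its outgoing and incoming energy flows,
\begin{equation}
\mu=\sum_{b=1}^Nw_b\,\delta_{{\bf e}_b}\,,\qquad\nu=\tfrac12(\delta_++\delta_-)\,.
\end{equation}
These are probability measures on the unit sphere, and $\delta_\pm$ are located at the two ends of the collision axis. For two measures we write $\kappa_a(\mu,\nu)=\iint d\mu\,d\nu\,\kappa_a(z)$. Note that $\kappa_a(\nu,\nu)=0$.

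\subsection{$R_{22}$ and $R_{2N}$}

Equations (\ref{r2n0}) and (\ref{pair})--(\ref{bracket}) give, for every $N\ge2$,
\begin{equation}
\label{r2n}
R_{2N}=\av{\kappa_a(\mu,\nu)}_N\,,\qquad
\kappa_a(\mu,\nu)=\sum_{b=1}^N\frac{(2+a)\,w_b\sin^2\theta_b}{2(1+a)(4+4a+a^2\sin^2\theta_b)}\,,
\end{equation}
where $\theta_b$ is the angle between ${\bf e}_b$ and the collision axis.

For an energy-independent cross section we replace $\sin^2\theta_b$ in the denominator by $1$ and by $0$, and use Eq.~(\ref{const}). With $\sigma^E_{2N}=\int d\sigma_{2N}\sum_bw_b\sin^2\theta_b$ the result is
\begin{equation}
\label{narrow}
9\left(\ln2-\frac7{12}\right)\le\frac{R_{2N}}{n\,\sigma^E_{2N}}\le\frac{81}{80}\,.
\end{equation}
The two limits are $0.988$ and $1.0125$. Thus $R_{2N}=n\sigma^E_{2N}$ to within $1.25\%$ for every multiplicity and every angular distribution.

The absence of a factor $N/2$ is not special to equilibrium. Because $X$ is linear in the energy, $\sum_bX(k_b)$ is linear in $\mu$. For identical incoming gluons the averaged flow $\int d\sigma_{2N}\,\mu$ is symmetric under ${\bf e}\to-{\bf e}$, so it can be read as an elastic differential cross section. For any $f$, the $2\to N$ process changes the stress tensor at exactly the same rate as this elastic process.

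\subsection{$R_{N2}$}

For the back reaction Eq.~(\ref{rn20}) gives
\begin{equation}
\label{rn2}
R_{N2}=R_{2N}-\av{\kappa_a(\mu,\mu)}_N\,,\qquad\kappa_a(\mu,\mu)=\sum_{b,c=1}^Nw_bw_c\,\kappa_a(z_{bc})\,.
\end{equation}
The subtracted term is a moment of the energy-energy correlation \cite{BBEL} of the final state. It is nonnegative and vanishes only if the final state consists of two opposite jets of collinear gluons. Together with $D\ge0$ this implies $|R_{N2}|\le R_{2N}$.

The sum of the two rates is controlled by the following inequality, which is proved in Appendix \ref{appA}. For every final state and every $a>0$,
\begin{equation}
\label{key}
2\kappa_a(\mu,\nu)-\kappa_a(\mu,\mu)\le\frac{2+a}{4(1+a)^2}\,\frac{E_T^2}{s}\,.
\end{equation}
For $N=2$ the left-hand side is $2\kappa_a(\mu,\nu)$. Summing over all processes we obtain
\begin{equation}
\label{Rbound}
R\le\frac{81}{80}\,n\bar\sigma\,,\qquad\bar\sigma=\int_0^\infty ds\,\omega(s)\,\sigma_{\rm eff}(s)\,,
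\end{equation}
with the weight
\begin{equation}
\label{weight}
\omega(s)=\frac{5s^3}{10368\,T^8}\int_0^\infty da\,\frac{2+a}{(1+a)^2}\,K_0\!\left(\frac{\sqrt{s(1+a)}}T\right).
\end{equation}
The formula $\int_0^\infty dy\,y^{2k+1}K_0(y)=4^k(k!)^2$ gives
\begin{equation}
\label{moments}
\int ds\,\omega(s)=1\,,\qquad\int ds\,\frac{\omega(s)}s=\frac{35}{972\,T^2}\,.
\end{equation}
In particular, $\bar\sigma=\sigma_{\rm eff}$ if the latter is constant.

The results of this section are the following.
\begin{itemize}
\item[(i)] The rates of production and annihilation are given exactly by Eqs.~(\ref{r2n}) and (\ref{rn2}).
\item[(ii)] A production process has the same rate as the elastic process with the same energy flow. Its back reaction has at most this rate.
\item[(iii)] The total rate obeys Eq.~(\ref{Rbound}), in which the final states enter only through $E_T^2$.
\end{itemize}

\section{Results for the isotropization time and the shear viscosity}
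\label{results}

\subsection{Lower bound and its optimality}
\label{optimal}

Combining Eqs.~(\ref{jensen}) and (\ref{Rbound}) we arrive at our main result. For any set of $2\leftrightarrow N$ processes and all $t\ge0$,
\begin{equation}
\label{main}
G(t)\ge\exp\left(-\frac{81}{80}\,n\bar\sigma t\right),\qquad
\tau\ge\frac{80}{81\,n\bar\sigma}\,,\qquad
\eta\ge\frac{64}{81}\,\frac T{\bar\sigma}\,.
\end{equation}

The bounds on $\tau$ and $\eta$ are the exact infima over all theories with prescribed functions $\sigma^T_{2N}(s)$. To show this, let every final state consist of two opposite collinear jets at a fixed angle $\theta$ to the collision axis, and choose $\sigma_{2N}=\sigma^T_{2N}/\sin^2\theta$. Then $\kappa_a(\mu,\mu)=0$, and Eq.~(\ref{r2n}) shows by monotone convergence that $R\to\frac{81}{80}n\bar\sigma$ as $\theta\to0$.

We now add a channel in which one gluon splits collinearly and nothing is deflected. It has $E_T=0$ and changes neither the $\sigma^T_{2N}$ nor $R$. In Appendix \ref{appB} we prove that $\tau\to1/R$ when the cross section of this channel tends to infinity. Taking this limit first and $\theta\to0$ second saturates the bounds on $\tau$ and $\eta$. The exponent in the bound on $G$ is then optimal as well.

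Equation (\ref{main}) shows that a large emission angle alone does not make bremsstrahlung efficient. Suppose that a gluon with energy fraction $w$ is emitted at any angle and that the only other deflection is the recoil of one hard gluon. Then $E_T^2/s\le4w^2$, so that soft gluons count quadratically in their energy.

With $S=4n=64T^3/\pi^2$ the viscosity bound reads $\eta/S\ge\pi^2/(81\,\bar\sigma T^2)$. For example, the value $\eta/S=0.13$ at $T=400$ MeV reported in Ref.~\cite{XG08} requires $\bar\sigma\ge2.28$ mb, whichever $2\leftrightarrow N$ processes are included.

\subsection{Largest possible effect of bremsstrahlung}
\label{gain}

Let the elastic scattering be scale invariant, $\sigma^T_{22}=\lambda/s$. This is the form of the perturbative cross section when the logarithm in $\lambda\approx36\pi\alpha_s^2\ln(s/m_D^2)$ is treated as a constant. Here $m_D$ is the Debye mass.

We first calculate the time $\tau_{\rm el}$ for elastic scattering alone. The outgoing momenta are $(1-z)p_1+zp_2+q$ and $zp_1+(1-z)p_2-q$, where $z=\sin^2(\theta/2)$. The azimuthal average of $q^\mu$ is zero, and that of $q^\mu q^\nu$ is $z(1-z)(p_1^\mu p_2^\nu+p_2^\mu p_1^\nu-sg^{\mu\nu}/2)$. For $\chi=p_xp_y=EX_{xy}$ the azimuthal average of $\Delta\chi$ is therefore
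\begin{equation}
-\tfrac12\sin^2\theta\,\left[\chi(p_1)+\chi(p_2)-2p_{1x}p_{2y}-2p_{1y}p_{2x}\right].
\end{equation}
In $L\chi(p_1)=-\int dn_2\,v\int d\sigma_{22}\,\Delta\chi$ the factor $v\sigma^T_{22}=\lambda/(2E_1E_2)$ is isotropic, so only the first term survives. With $\int dn/E=n/(2T)$ we find $L\chi=n\lambda X_{xy}/(8T)$. Hence
\begin{equation}
\tau_{\rm el}=\frac{8T}{n\lambda}\,\frac{(X,EX)}{(X,X)}=\frac{40\,T^2}{n\lambda}\,.
\end{equation}

Now we add arbitrary inelastic processes. Equations (\ref{moments}) and (\ref{main}) give
\begin{equation}
\label{ratio}
\frac{\tau_{\rm el}}\tau=\frac{\eta_{\rm el}}\eta\le\frac{35}{24}\left(1+2\sum_{N\ge3}\frac{\bar\sigma^T_{2N}}{\bar\sigma^T_{22}}\right),
\end{equation}
where the bars denote averages with $\omega(s)$. By Sec.~\ref{optimal} the constant cannot be lowered.

Purely collinear bremsstrahlung can thus speed up isotropization by at most $35/24\approx1.46$, however large its rate. A total gain by a factor of $6$, the size found in Ref.~\cite{XG07}, would require $\sum_{N\ge3}\bar\sigma^T_{2N}\ge\frac{109}{70}\,\bar\sigma^T_{22}$. In a scale-invariant gas the radiative channels would then have to generate more $E_T^2$ than the elastic scattering itself.

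\subsection{Isotropic $2\leftrightarrow N$ processes}

Consider a single channel with $N\ge3$ and a constant cross section $\sigma$, whose final states are distributed according to phase space. By Eq.~(\ref{r2n}), $R_{2N}$ does not depend on $N$. Since $\sigma^E_{2N}=2\sigma/3$, Eq.~(\ref{narrow}) gives $R_{2N}\le\frac{27}{40}n\sigma$. In Appendix \ref{appC} we show that
\begin{equation}
\label{rN}
R_{N2}=r_NR_{2N}\,,\qquad0\le r_{N+1}<r_N\le\frac{6N}{(N+1)(N+2)}\,.
\end{equation}
The total rate therefore {\em decreases} with the multiplicity.

For these processes the viscosity can also be bounded from above. At fixed $P$ the incoming and outgoing states are statistically independent. The mean of $(\Delta\chi)^2$ is then at least the variance of $\chi(p_1)+\chi(p_2)$. For isotropic elastic scattering it is exactly twice this variance, and $c_2=1/2$. Consequently $D[\chi,\chi]$ is at least as large as for isotropic elastic scattering with the same $\sigma$. We obtain
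\begin{equation}
\label{twosided}
\frac{32}{27(1+r_N)}\,\frac T\sigma\le\eta\le\eta_{\rm iso}\,,
\end{equation}
where $\eta_{\rm iso}$ is the viscosity of that elastic gas. Its known numerical value is $\eta_{\rm iso}\approx1.268\,T/\sigma$ \cite{dG,WAM}.

For $N=3$ the estimate $0.8\,T/\sigma$ from Eq.~(\ref{el}) is compatible with Eqs.~(\ref{rN}) and (\ref{twosided}). For $N\to\infty$ the lower limit tends to $1.185\,T/\sigma$. A process of very high multiplicity and its back reaction together then have the viscosity of a single elastic process, to within $7\%$.

\subsection{Dependence of the transport rate on the weighting}

We finally evaluate the total transport collision rate as it is defined in Ref.~\cite{XG07}, with $Q=\langle p_z^2/E^2\rangle$. For the deformation $\chi\propto X_{zz}$, which is the one used in Ref.~\cite{XG08}, it equals
\begin{equation}
R^Q=\frac{D[X/E,X]}{(X/E,X)}\,,\qquad\sum_{ij}(X_{ij}/E,X_{ij})=2nT\,.
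\end{equation}
The calculation of Sec.~\ref{boost} applies with an additional factor $1/E_c$ in Eq.~(\ref{pair}). The orientation average of $(P^0+{\bf P}\cdot{\bf e})^{-3}$ is $P^0[(P^0)^2-{\bf P}^2{\bf e}^2]^{-2}$. The right-hand side of Eq.~(\ref{feyn}) is thus replaced by $4P^0w_b\int_0^1dx\,h_a(z_{bc})$, where $h_a(z)=z^2/(1+az)^2$. With Eq.~(\ref{d4P}) we find the exact expression
\begin{equation}
\label{RQ}
R^Q=\sum_N\frac{c_N\,n}{64\,T^7}\int_0^\infty ds\,s^2\int_0^\infty da\,m\,K_1(m/T)\int d\sigma_{2N}\sum_{b,c}\varepsilon_b\varepsilon_c\,w_b\,h_a(z_{bc})\,.
\end{equation}
Here $b$ and $c$ run over all $N+2$ gluons. Gluon $c$ carries no factor $w_c$, so $R^Q$ changes when an outgoing gluon is divided into collinear parts. The stress tensor does not change under such a division.

Take a single energy-independent channel with $N\ge3$ whose final states are two collinear jets at the angle $\theta$. With $z=\sin^2(\theta/2)$ the double sum is
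\begin{equation}
\left(\frac N2+1\right)[h_a(1)-h_a(z)-h_a(1-z)]\simeq\left(\frac N2+1\right)\frac{\sin^2\theta}{2(1+a)^3}\qquad(\theta\to0)\,.
\end{equation}
The limit can be taken under the integral because $|h_a'|\le2$. Using $\int ds\,s^2mK_1=768\,T^7(1+a)^{-3}$ we obtain
\begin{equation}
R^Q\to\frac65\left(\frac N2+1\right)n\sigma^T_{2N}\,,\qquad R\to\frac{81}{40}\,n\sigma^T_{2N}\,.
\end{equation}
The first expression reproduces the counting of Ref.~\cite{XG07}, namely $N/2$ for production and $1$ for annihilation. In the same limit, however, Eq.~(\ref{main}) requires
\begin{equation}
\label{fail}
\tau\ge\frac{8(N+2)}{27}\,\frac1{R^Q}\,.
\end{equation}
At fixed $R^Q$ the isotropization of the pressure can therefore be arbitrarily slow. The formula $\eta=4nT/(5R^Q)$ of Ref.~\cite{XG08} underestimates the viscosity of this gas by at least the factor $8(N+2)/27$, which is $40/27$ already for $N=3$.

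\section{Summary}
\label{summary}

We have calculated the transport rates of all $2\to N$ and $N\to2$ processes in a slightly deformed gas of massless Boltzmann gluons, with the Lorentz boost treated exactly. For the pressure, production acts like an elastic collision with the same energy flow. Annihilation is weaker by a moment of the energy-energy correlation.

The cross sections weighted by $E_T^2/s$ set the lower limits (\ref{main}) on the isotropization time and the shear viscosity. These limits are optimal, and an inelastic channel enters them with a factor of $2$ for every $N$. The factor $N/2+1$ of Ref.~\cite{XG07} arises from weighting gluons by their number and does not describe the pressure. With scale-invariant elastic scattering, collinear radiation gains at most a factor of $35/24$.

The optimal constants refer to Boltzmann statistics near thermal and chemical equilibrium. Far from equilibrium and for quantum statistics we have the bounds (\ref{bjorken}) and (\ref{quantum}). In an undersaturated system, radiation also raises the density of scattering partners \cite{BMSS}, an effect that enters Eq.~(\ref{bjorken}) through ${\cal A}(t)$. We have not evaluated $\bar\sigma$ for the matrix element of Ref.~\cite{XG07}, so our results do not test the numerical rates reported there. They determine how much transverse energy any matrix element must generate in order to isotropize the pressure within a given time.

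\appendix

\section{Proof of the inequality (\ref{key})}
\label{appA}

For signed measures on the unit sphere define
\begin{equation}
\langle A,B\rangle=\frac1{a^2}\iint\frac{dA\,dB}{1+az}\,,\qquad\|A\|^2=\langle A,A\rangle\,.
\end{equation}
This form is positive semidefinite, because $1/(1+az)$ is a power series in ${\bf e}\cdot{\bf e}'$ with positive coefficients. Its kernel differs from $-\kappa_a(z)$ by an affine function of $z$, and $\mu-\nu$ annihilates affine functions. The left-hand side of Eq.~(\ref{key}) is therefore $\|\mu-\nu\|^2$.

For each outgoing gluon off the axis, with polar angle $\theta_b$ and azimuth $\varphi_b$, let
\begin{equation}
A_b=\frac{\delta_{{\bf e}_b}-\cos^2(\theta_b/2)\,\delta_+-\sin^2(\theta_b/2)\,\delta_-}{\sin\theta_b}\,,\qquad t_b=w_b\sin\theta_b\,.
\end{equation}
For gluons on the axis the numerator vanishes, and they can be omitted. Conservation of energy and momentum and the definition of $E_T$ give
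\begin{equation}
\label{cons}
\mu-\nu=\sum_bt_bA_b\,,\qquad\sum_bt_b\,e^{i\varphi_b}=0\,,\qquad\sum_bt_b=\frac{E_T}{\sqrt s}\,.
\end{equation}
With $C=(2+a)/[4(1+a)^2]$ we must show that $\|\sum_bt_bA_b\|^2\le C(\sum_bt_b)^2$.

\subsection{Two directions with opposite azimuths}

We first prove that, for arbitrary polar angles,
\begin{equation}
\label{planar}
\|A_b+A_c\|^2\le4C\qquad\mbox{if }\varphi_b-\varphi_c=\pi\,.
\end{equation}
The measure $\Lambda=A_b+A_c$ is supported on a great circle, at the angles $\vartheta=0,\pi,\theta_b,-\theta_c$. Let $\Lambda_l=\int e^{il\vartheta}d\Lambda$, and define $q\in(0,1)$ by $a=4q/(1-q)^2$. The Fourier series of the Poisson kernel,
\begin{equation}
\frac1{1+a\sin^2(\vartheta/2)}=\frac{1-q}{1+q}\sum_{l=-\infty}^\infty q^{|l|}e^{il\vartheta}\,,
\end{equation}
together with $\Lambda_0=\Lambda_{\pm1}=0$, gives
\begin{equation}
\label{fourier}
\|\Lambda\|^2=\frac{(1-q)^5}{8q^2(1+q)}\sum_{l\ge2}q^l|\Lambda_l|^2\,.
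\end{equation}

Set $\gamma=(\theta_b+\theta_c)/2$ and $\beta=(\theta_b-\theta_c)/2$. Since $\sin\vartheta$ vanishes at the poles,
\begin{equation}
\Lambda_{j+1}-\Lambda_{j-1}=2i\int\sin\vartheta\,e^{ij\vartheta}d\Lambda=2i\left(e^{ij\theta_b}-e^{-ij\theta_c}\right)=-4e^{ij\beta}\sin j\gamma\,.
\end{equation}
Thus $\Lambda_l$ is the sum of the last expression over the positive integers $j=l-1,l-3,\dots$. In $|\Lambda_l|^2$ a pair of indices $j$ and $j+2|r|$ occurs for $l=j+2|r|+1,\,j+2|r|+3,\dots$. Summing over $l$ first, we find
\begin{equation}
\label{double}
\sum_{l\ge2}q^l|\Lambda_l|^2=\frac{16q}{1-q^2}\sum_{r=-\infty}^\infty q^{2|r|}\cos(2r\beta)\sum_{j\ge1}q^j\sin j\gamma\,\sin[(j+2|r|)\gamma]\,.
\end{equation}
The inner sum is the imaginary part of $e^{2i|r|\gamma}\sum_jq^je^{ij\gamma}\sin j\gamma$. Its modulus is at most
\begin{equation}
\frac12\left|\frac1{1-qe^{2i\gamma}}-\frac1{1-q}\right|=\frac{q\,|\sin\gamma|}{(1-q)\,|1-qe^{2i\gamma}|}\le\frac q{1-q^2}\,,
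\end{equation}
because $|1-qe^{2i\gamma}|^2=(1-q)^2+4q\sin^2\gamma\ge(1+q)^2\sin^2\gamma$. The sum (\ref{double}) is therefore at most $16q^2(1+q^2)/(1-q^2)^3$. Inserting this into Eq.~(\ref{fourier}) yields
\begin{equation}
\|\Lambda\|^2\le\frac{2(1+q^2)(1-q)^2}{(1+q)^4}=\frac{2+a}{(1+a)^2}\,,
\end{equation}
which is Eq.~(\ref{planar}).

\subsection{Arbitrary final states}

Let $g_b=(\|A_b\|^2-C)/2$, which depends only on $\theta_b$. We claim that
\begin{equation}
\label{pairwise}
\langle A_b,A_c\rangle\le C+(g_b+g_c)\cos(\varphi_b-\varphi_c)\,.
\end{equation}
At fixed polar angles, the only term on the left that depends on the azimuths is a positive multiple of $1/(1+az_{bc})$. It is a convex function of $\cos(\varphi_b-\varphi_c)$, whereas the right-hand side is affine. It thus suffices to check the two end points. For equal azimuths Eq.~(\ref{pairwise}) states that $\|A_b-A_c\|^2\ge0$. For opposite azimuths it is Eq.~(\ref{planar}).

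We multiply Eq.~(\ref{pairwise}) by $t_bt_c$ and sum over $b$ and $c$. The terms with $g_b$ and $g_c$ vanish by the second relation in Eq.~(\ref{cons}). What remains is Eq.~(\ref{key}).

\section{Fast collinear splitting}
\label{appB}

Let $D_0$ be the form (\ref{form}) of a given theory with transport rate $R$. We add a $2\leftrightarrow3$ channel with constant cross section $\sigma_c$. In it one of the incoming gluons, chosen at random, splits as $p\to xp+(1-x)p$ with $x$ uniform in $(0,1)$.

By rotational invariance it suffices to consider $\chi=\psi(E)\hat p_x\hat p_y$, where $\psi=E$ corresponds to $X=X_{xy}$. We set $T=1$ and drop a constant common to all norms and forms, so that in this appendix $\|\psi\|^2=\int dE\,E^2e^{-E}\psi^2$. The new channel contributes
\begin{equation}
D_c[\chi,\chi]=\frac{n\sigma_c}2\int dE\,E^2e^{-E}\int_0^1dx\,[\psi(xE)+\psi((1-x)E)-\psi(E)]^2\,.
\end{equation}
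If $\|\psi\|$ and $D_c$ are finite, $\psi$ is integrable at $E=0$. We may then define $u=E^{-2}\int_0^E\psi\,dE'$, so that $\psi=E^2u'+2Eu$. The mean of the square bracket over $x$ is $-E^2u'$, and hence
\begin{equation}
\label{Dc1}
D_c[\chi,\chi]\ge\frac{n\sigma_c}2\,\|E^2u'\|^2\,.
\end{equation}

Let $\bar u$ be the mean of $u$ in the probability measure $d\pi=E^4e^{-E}dE/24$. For $E'<E$ the Cauchy-Schwarz inequality gives
\begin{equation}
[u(E)-u(E')]^2\le\left(\frac1{E'}-\frac1E\right)\int_{E'}^Edy\,y^2u'(y)^2\,.
\end{equation}
We integrate this with $d\pi(E)\,d\pi(E')$ over $E'<E$. The left-hand side becomes the variance of $u$. On the right we use
\begin{equation}
\iint_{E'<y<E}d\pi(E)\,d\pi(E')\left(\frac1{E'}-\frac1E\right)=\int_y^\infty d\pi(E)\left(\frac14-\frac1E\right)=\frac{y^4e^{-y}}{96}\,.
\end{equation}
The result is $\|E(u-\bar u)\|\le\frac12\|E^2u'\|$, and therefore $\|\psi-2\bar uE\|\le2\|E^2u'\|$. If $\chi-X$ is orthogonal to $X$, then $X$ is the multiple of $X$ closest to $\chi$, and Eq.~(\ref{Dc1}) implies
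\begin{equation}
\label{Dc2}
D_c[\chi,\chi]\ge\frac{n\sigma_c}8\,(\chi-X,\chi-X)\,.
\end{equation}

The variational principle for $\tau$ reads
\begin{equation}
\frac1\tau=\inf_{(\chi-X,X)=0}\frac{D_0[\chi,\chi]+D_c[\chi,\chi]}{(X,X)}\,.
\end{equation}
Since $D_c[X,X]=0$, the infimum is at most $R$. Take any sequence $\sigma_c\to\infty$ and corresponding functions $\chi$ that attain the infimum up to errors tending to zero. By Eq.~(\ref{Dc2}) they converge to $X$ in norm, and along a subsequence almost everywhere.

The Lorentz group acts transitively on the light cone, so the distribution of each gluon momentum in $d\Gamma^{\rm eq}_{2N}$ is absolutely continuous. Hence $\Delta\chi\to\Delta X$ almost everywhere, and Fatou's lemma gives $\liminf D_0[\chi,\chi]\ge D_0[X,X]=R\,(X,X)$. This proves that $\tau\to1/R$.

\section{Energy-energy correlation of $N$-body phase space}
\label{appC}

The volume of massless $N$-body phase space is proportional to $s^{N-2}$. The variable $x=2w_b$ of one gluon thus has the density $(N-1)(N-2)\,x(1-x)^{N-3}$. The remaining gluons have a total four-momentum $K$ with $K^2=s(1-x)$ and are isotropic in their own rest frame. After a boost, their mean energy per solid angle in the direction ${\bf e}$ is $(K^2)^2/[4\pi(K^0-{\bf K}\cdot{\bf e})^3]$.

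Let $z=(1-{\bf e}\cdot{\bf e}_b)/2$, so that $K^0-{\bf K}\cdot{\bf e}=\sqrt s\,(1-xz)$. The mean energy fraction of the remaining gluons per unit $z$ is then $(1-x)^2/(1-xz)^3$. The mean of $\kappa_a(\mu,\mu)$ is consequently $\int_0^1dz\,\kappa_a\rho_N$, with
\begin{align}
\rho_N(z)&=\frac{N(N-1)(N-2)}2\int_0^1dx\,\frac{x^2(1-x)^{N-1}}{(1-xz)^3}\nonumber\\
&=\frac{(N-1)(N-2)}{(N+1)(N+2)}\;{}_2F_1(3,3;N+3;z)\,.
\end{align}
The mean of $\kappa_a(\mu,\nu)$ is $\int_0^1dz\,\kappa_a$. With $\bar\kappa(z)=\int_0^\infty da\,(1+a)^{-4}\kappa_a(z)$, Eqs.~(\ref{const}) and (\ref{rn2}) give
\begin{equation}
r_N=1-\frac{\int_0^1dz\,\bar\kappa\,\rho_N}{\int_0^1dz\,\bar\kappa}\,.
\end{equation}

The integral $\int dz\,\kappa_a(1-\rho_N)$ is the mean of $\|\mu-\mu_0\|^2$, where $\mu_0$ is the uniform measure on the sphere and the norm is that of Appendix \ref{appA}. Hence $r_N\ge0$. The inequality $\rho_N(z)\ge\rho_N(0)$ gives $r_N\le6N/[(N+1)(N+2)]$.

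It remains to show that $r_N$ decreases. Momentum conservation implies $\int dz\,z\rho_N=1/2$ for all $N$, so that $\int dz\,z(\rho_N-\rho_{N+1})=0$. The ratio of the $j$th Taylor coefficients of $\rho_N$ and $\rho_{N+1}$ is proportional to $N+3+j$. The coefficients of $\rho_N-\rho_{N+1}$ therefore change sign once, from negative to positive. The function itself then does the same, at a single point $z_0\in(0,1)$. Since $\bar\kappa(z)/z$ is strictly decreasing,
\begin{equation}
\int_0^1dz\,\bar\kappa\,(\rho_N-\rho_{N+1})=\int_0^1dz\left[\frac{\bar\kappa(z)}z-\frac{\bar\kappa(z_0)}{z_0}\right]z\,(\rho_N-\rho_{N+1})<0\,.
\end{equation}
Thus $r_{N+1}<r_N$, which completes the proof of Eq.~(\ref{rN}).

\end{document}
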